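# Theta functions of parabolic orbits are resurgent in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš, Mardešić, Radunović and Resman proved that the theta function of an orbit of a parabolic germ of $(\mathbb C,0)$ is $2\pi i\mathbb Z$-resurgent, and that a Laplace-type transform of it gives the Fatou coordinate. We prove this for germs of $(\mathbb C^d,0)$ tangent to the identity, for every $d$ and every orbit converging along a non-degenerate characteristic direction. No condition on the directors is needed. The theta functions of one orbit recover a whole chain of attracting and repelling invariant curves, with their Fatou coordinates. We also prove resurgence for semi-attracting germs, with an optimal singular set. Examples with natural boundaries show that the hypotheses cannot be dropped.

## 1. Introduction

### Previous results

Let $f(x)=x+\gamma x^{k+1}+\cdots$ with $\gamma\ne0$, let $x_n\to0$ be a nonzero orbit, and put $t(x)=-1/(k\gamma x^k)$. The main theorem of [KMRR] concerns $\Theta(s)=\sum e^{-st(x_n)}$. It states that:

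- $\Theta$ extends to the universal cover of $\mathbb C\setminus2\pi i\mathbb Z$, with at most exponential growth in non-vertical directions;
- a Hankel integral of $\Theta(s)/s$ gives the Fatou coordinate of the petal containing the orbit.

The Birkhoff–Écalle–Voronin invariants can then be read from $\Theta$. The proof uses Écalle's theorem that the formal Fatou coordinate is resurgent. To my knowledge this is the best result on theta functions of orbits, and none is known in dimension $d\ge2$.

Related work in higher dimension concerns invariant manifolds, formal solutions and normal forms. Écalle [E] and Hakim [H1] construct parabolic curves along non-degenerate characteristic directions. Hakim also constructs parabolic manifolds attached to the directors of positive real part; see [AR]. Semi-attracting basins are studied in [U, H2]. Resurgence of formal solutions is treated in [E, S, K], and sectorial normalization under Diophantine and sign conditions in [CS].

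An arbitrary orbit need not have an expansion in powers of $n$ with coefficients polynomial in $\log n$. For example,
$$(x,y)\mapsto\Big(\frac{x}{1+x},\frac{y-y^2}{1+x}\Big)$$
has orbits with $x_n=1/n$ and $y_n\sim1/(n\log n)$, converging along a non-degenerate direction. We therefore reverse the order of the argument in [KMRR]. We continue $\Theta$ directly from the recurrence, and only then construct the Fatou coordinates.

### Conventions

Sectors lie on the Riemann surface of the logarithm. A function *on a sector* is holomorphic for large $|z|$ in each closed subsector. Limits and estimates are uniform in closed subsectors. Such a function is *subexponential* if it is $O(e^{\varepsilon|z|})$ for all $\varepsilon>0$. It is *exponentially small* if it is $O(e^{-c|z|})$, where $c>0$ may depend on the subsector. Put
$$S_j=\{|\arg z-j\pi|<\pi\},\qquad j\in\mathbb Z .$$

A function of $s$ on one or both of the half-planes $\pm\operatorname{Re}s>0$ is *tame* if, for every $\eta>0$, it is bounded by some $Ce^{C|s|}$ where $|\operatorname{Re}s|\ge\eta(1+|\operatorname{Im}s|)$.

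The contour $\Gamma_j$ comes from infinity along $\arg s=-(j+1)\pi$, follows the unit circle counterclockwise, and returns along $\arg s=-(j-1)\pi$. On $\Gamma_j$ we use the branch reached from $s=1$, $\arg s=0$, along the unit circle.

### New results

Let $F=\mathrm{id}+F_{k+1}+\cdots$ be a holomorphic germ of $(\mathbb C^d,0)$, with $F_{k+1}$ homogeneous of degree $k+1\ge2$. Let $p_n=F^n(p_0)$ converge to $0$ along a *non-degenerate characteristic direction*. This means that $[p_n]\to[\xi]$ in $\mathbb P^{d-1}$ and $F_{k+1}(\xi)=\gamma\xi$ with $\gamma\neq0$.

Choose any holomorphic germ $x$ with $x(0)=0$ and $dx(\xi)=1$. For a holomorphic germ $g$, set
$$t=-\frac1{k\gamma x^k},\qquad t_n=t(p_n),\qquad \Theta_g(s)=\sum_{n\ge0}g(p_n)e^{-st_n}.\tag{1}$$
We start the orbit late enough for all terms to be defined. We shall see that $t_n/n\to1$, so the series converges for $\operatorname{Re}s>0$.

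**Theorem 1.**

**(a)** *$\Theta_g$ extends holomorphically to the universal cover of $\mathbb C\setminus2\pi i\mathbb Z$. Every branch on a half-plane $\pm\operatorname{Re}s>0$ is tame.*

**(b)** *There is a unique family of $\mathbb C^d$-valued maps $P_j$ on $S_j$, $j\in\mathbb Z$, tending to $0$, such that $P_0(n)=p_n$ for large $n$ and $P_{j+1}-P_j$ is exponentially small on $S_j\cap S_{j+1}$. They satisfy*
$$F(P_j(z))=P_j(z+1),\qquad [P_j(z)]\to[\xi],\qquad t(P_j(z))/z\to1 .$$

**(c)** *Let $\psi_j$ be the inverse of $t\circ P_j$, so that $\psi_j\circ t$ is the Fatou coordinate on the curve $P_j$. For $\arg\tau=j\pi$ and $|\tau|$ large,*
$$\psi_j(\tau)=-\frac12+\frac1{2\pi i}\int_{\Gamma_j}\Theta_1(s)e^{s\tau}\frac{ds}{s},\tag{2}$$
$$g\big(P_j(\psi_j(\tau))\big)\,\psi_j'(\tau)=\frac1{2\pi i}\int_{\Gamma_j}\Theta_g(s)e^{s\tau}\,ds.\tag{3}$$

The case $d=1$, $g=1$, $j=0$ is the main theorem of [KMRR]. The constant $-\frac12$ is absent from its arXiv version; the model $\Theta_1=e^{-st_0}/(1-e^{-s})$ shows that it is needed. For $d=1$, formula (2) gives the Fatou coordinates of all petals, and hence the full modulus $(\psi_j\circ\psi_{j+1}^{-1})_{0\le j<2k}$.

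In any dimension, the singularities at the single point $s=0$ determine the germ as soon as the orbit does.

**Corollary 2.** *Let $(F,p_n)$ and $(\tilde F,\tilde p_n)$ be as above, with the same function $t$. Suppose that $\Theta_g-\tilde\Theta_g$ extends holomorphically to $s=0$ for $g=1$ and for the $d$ coordinate functions. If no nonzero holomorphic germ vanishes on a tail of $(p_n)$, then $F=\tilde F$.*

The last hypothesis is necessary. If $\varphi$ vanishes on the orbit, then $F+\varphi^{k+2}\xi$ has the same orbit.

Next consider a *semi-attracting* germ of $(\mathbb C\times\mathbb C^{q},0)$:
$$F(x,v)=(x+\ell(v),\,Av)+O(|(x,v)|^2).$$
Here $\ell$ is linear and the eigenvalues $\mu_1,\dots,\mu_q$ of $A$ have modulus less than $1$. Resonances, Jordan blocks and zero eigenvalues are allowed. Since $1-A$ is invertible, there is a unique formal invariant curve $v=\hat\phi(x)=O(x^2)$. Assume that $F$ is not the identity on it:
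$$x\circ F(x,\hat\phi(x))=x+\gamma x^{k+1}+\cdots,\qquad\gamma\ne0.$$
Define the closed discrete set
$$\Omega=\{s\in\mathbb C:\ e^s=\mu_1^{\nu_1}\cdots\mu_q^{\nu_q}\text{ for some }\nu\in\mathbb Z_{\ge0}^q\}.\tag{4}$$

**Theorem 3.** *Let $p_n=(x_n,v_n)\to0$ be any orbit of this germ with $x_n\ne0$ and $v_n/x_n\to0$. Then the functions $\Theta_g$ of (1) extend holomorphically to the universal cover of $\mathbb C\setminus\Omega$.*

No growth estimate is claimed in Theorem 3. Section 7 shows that every point of $\Omega$ can be singular. It also shows that a degenerate direction, or an irrationally indifferent eigenvalue, can produce a natural boundary.

## 2. Reduction to one recurrence

Write $y=(u,v)\in\mathbb C^r\times\mathbb C^q$, where $q=0$ is allowed. A *model sequence* is a sequence $(t_n,y_n)$ with $y_n\to0$ and, for large $n$,
$$t_{n+1}=t_n+b(y_n),\qquad y_{n+1}=G(y_n)+U(y_n)/t_n .\tag{5}$$
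Here $b,G,U$ are holomorphic germs with
$$b(0)=1,\qquad U(0)=0,\qquad G(u,v)=(u,V(u,v)),\qquad V=Av+O(|y|^2),$$
and $A$ has spectral radius less than $1$. Clearly $t_n/n\to1$. We define $\Omega$ by (4), so $\Omega=2\pi i\mathbb Z$ if $q=0$.

**Lemma 4.** *In Theorems 1 and 3 there is a model sequence $(t(p_n),y_n)$ such that $p_n$ is a holomorphic function of $y_n$. In Theorem 1 it has $q=0$. In Theorem 3 it has the given matrix $A$.*

*Proof.* In both cases we find variables $y$, one of which is $x$, such that
$$x\circ F=x+x^{k+1}\beta(y),\qquad\beta\text{ holomorphic},\quad\beta(0)=\gamma.\tag{6}$$
Then $b=t\circ F-t$ is holomorphic and $b(0)=1$. Also $x^k$ is a constant multiple of $1/t$, so $x$ is a variable of type $u$ in (5).

For Theorem 1, complete $x$ to coordinates $(x,w)$ with $dw(\xi)=0$. Put $w=xu'$ and $y=(x,u')$. Then (6) holds, and $w\circ F=xu'+x^{k+1}\beta_1(y)$ with $\beta_1(0)=0$. Hence
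$$u'\circ F=u'+x^k\,\frac{\beta_1-u'\beta}{1+x^k\beta},$$
which has the required form.

For Theorem 3, let $m=k+2$, let $\phi$ be the Taylor polynomial of $\hat\phi$ of degree $m+1$, and put $v'=v-\phi(x)$. Then
$$x\circ F=x+\gamma x^{k+1}+O(x^{k+2})+O(v'),\qquad v'\circ F=A(x,v')v'+O(x^{m+2}),$$
with $A(0,0)=A$. Put $v'=x^mw$ and $y=(x,w)$. Then (6) holds, and $w\circ F=Aw+O(|y|^2)$ is holomorphic.

It remains to see that $w_n\to0$. Since $v_n/x_n\to0$, we have $x_{n+1}/x_n\to1$. In a norm with $\|A\|<1$, this gives $|w_{n+1}|\le(\|A\|+o(1))|w_n|+o(1)$, which suffices. ∎

## 3. Analytic continuation

We derive a linear Volterra equation for the functional $g\mapsto\sum g(y_n)e^{-st_n}$ and solve it by Ovsyannikov's method of scales of spaces [O]. In dimension one, Dudko and Sauzin [DS] use a Neumann series in the Borel plane for the formal Fatou coordinate.

Use the maximum norm for $u$, a norm with $\|A\|<1$ for $v$, and $|y|=\max(|u|,|v|)$. Let $B_\sigma=\{|y|<e^{-\sigma}\}$ and $E_\sigma=H^\infty(B_\sigma)$. Write $\mathrm{ev}_y$ for evaluation at $y$.

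**Proposition 5.** *Let $(t_n,y_n)$ be a model sequence with $y_n\in B_\sigma$ for $n\ge N$. Then*
$$\theta(s)=\sum_{n\ge N}e^{-st_n}\,\mathrm{ev}_{y_n}$$
*extends to a holomorphic $E_\sigma^*$-valued function on the universal cover of $\mathbb C\setminus\Omega$.*

*Proof.* Let $\mathcal D$ be a hyperbolic disc in the universal cover, centred at the base point $s=1$. Such discs exhaust the cover, so it suffices to continue $\theta$ to $\mathcal D$. The projection of $\mathcal D$ is relatively compact in $\mathbb C\setminus\Omega$. Every point of $\mathcal D$ is joined to $1$, inside $\mathcal D$, by a path of Euclidean length at most some $L$.

We may increase $\sigma$ and $N$. Indeed, functionals restrict to the original space, and changing $N$ changes $\theta$ by an entire function.

*Step 1: operators.* Define $T_l$ by
$$g(G(y)+hU(y))=\sum_{l\ge0}h^l\,(T_lg)(y).$$
Near $0$ we have $|G(y)|\le|y|$ and $|U(y)|\le C_0|y|$ for some $C_0>0$. If $y\in B_{\sigma+\delta}$ and $|h|\le\delta/C_0$, then $|G(y)+hU(y)|\le(1+\delta)|y|<e^{-\sigma}$. For all large $\sigma$ and all $\delta>0$, Cauchy's estimate therefore gives
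$$\|T_l\|_{E_\sigma\to E_{\sigma+\delta}}\le(C_0/\delta)^l.$$
The operator $T_0$ acts on $E_\sigma$ itself.

*Step 2: the resolvent.* We claim that $\mathcal R(s)=(1-e^{-sb}T_0)^{-1}$ exists on $E_\sigma$ and is bounded, uniformly for $s\in\mathcal D$ and all large $\sigma$.

Rescale $B_\sigma$ to the unit ball. Then $b$ tends uniformly to $1$, and $V$ to $Av$, as $\sigma\to\infty$. Fix $\|A\|<\alpha<1$. For large $\sigma$, both $Av$ and the rescaled $V$ have norm at most $\alpha$. By Cauchy's estimate in $v$, the operator $e^{-sb}T_0$ tends in norm to $e^{-s}T$, where $Tg(u,v)=g(u,Av)$.

For each $m$, the space splits into two closed $T$-invariant subspaces. The first consists of the polynomials in $v$ of degree less than $m$, with coefficients bounded and holomorphic in $u$. There $T$ acts by a constant matrix whose eigenvalues are monomials $\mu^\nu$. The second consists of the functions vanishing to order $m$ on $v=0$. There $\|T\|\le\alpha^m$, by the Schwarz lemma.

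So the spectrum of $T$ lies in $\{0\}\cup\{\mu^\nu\}$, and the claim follows by perturbation. The inverses are holomorphic in $s$ and commute with restriction to smaller balls.

Put $M_l(s)=e^{-sb}T_l\mathcal R(s)$. There is $C\ge C_0$, independent of large $\sigma$, such that
$$\|M_l(s)\|_{E_\sigma\to E_{\sigma+\delta}}\le(C/\delta)^l\qquad(l\ge1,\ \delta>0,\ s\in\mathcal D).\tag{7}$$

*Step 3: the equation.* Fix a large $\sigma$ and put
$$\Delta=4eCL,\qquad\sigma_1=\sigma+\Delta,\qquad\sigma_2=\sigma_1+2C.$$
Take $N$ so large that (5) holds, $y_n\in B_{\sigma_2}$ and $|t_n|\ge1$ for $n\ge N$. On a small disc around $s=1$, the functions
$$\theta_l(s)=\sum_{n\ge N}t_n^{-l}e^{-st_n}\mathrm{ev}_{y_n}$$
are bounded in $E_{\sigma_2}^*$, uniformly in $l$. They satisfy $\theta_0=\theta$ and $\theta_l'=-\theta_{l-1}$.

For $g\in E_{\sigma_1}$, (5) gives
$$g(y_{n+1})e^{-st_{n+1}}=\sum_{l\ge0}t_n^{-l}e^{-st_n}\,(e^{-sb}T_lg)(y_n).$$
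Sum over $n\ge N$ and replace $g$ by $\mathcal R(s)g$. In $E^*_{\sigma_1}$ we get
$$\theta(s)=e^{-st_N}\mathrm{ev}_{y_N}\mathcal R(s)+\sum_{l\ge1}\theta_l(s)M_l(s).$$
Let $\mathcal I$ denote integration from $1$, and put $(\mathcal V_l\chi)(s)=(-1)^l(\mathcal I^l\chi)(s)M_l(s)$. Taylor's formula for $\theta_l$ turns the last identity into
$$\theta=\varphi+\sum_{l\ge1}\mathcal V_l\theta,\tag{8}$$
where
$$\varphi(s)=e^{-st_N}\mathrm{ev}_{y_N}\mathcal R(s)+\sum_{l\ge1}\sum_{m=0}^{l-1}\frac{(1-s)^m}{m!}\,\theta_{l-m}(1)M_l(s).$$
Since $\|M_l\|_{E_{\sigma_1}\to E_{\sigma_2}}\le2^{-l}$, the function $\varphi$ is bounded and holomorphic on all of $\mathcal D$, with values in $E_{\sigma_1}^*$.

*Step 4: the Neumann series.* Consider a word $\mathbf l=(l_1,\dots,l_m)$ of positive integers with sum $J$, and put $\mathcal V_{\mathbf l}=\mathcal V_{l_1}\cdots\mathcal V_{l_m}$. Apply (7) to the $i$-th factor with $\delta=l_i\Delta/J$. There are $J$ integrations in total, so
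$$\sup\|\mathcal V_{\mathbf l}\chi\|_{E_\sigma^*}\le\Big(\frac{CJ}{\Delta}\Big)^J\frac{L^J}{J!}\sup\|\chi\|_{E_{\sigma_1}^*}\le4^{-J}\sup\|\chi\|_{E_{\sigma_1}^*}.$$
There are $2^{J-1}$ words with sum $J$. Hence $\sum_{\mathbf l}\mathcal V_{\mathbf l}\varphi$, with the empty word included, converges uniformly on $\mathcal D$.

Near $s=1$ the same estimate applies to $\chi=\theta$. Apply $\mathcal V_{\mathbf l}$ to (8), sum over all words, and cancel the common terms. This gives $\theta=\sum_{\mathbf l}\mathcal V_{\mathbf l}\varphi$ near $1$. ∎

Lemma 4 and Proposition 5 prove **Theorem 3** and the continuation in Theorem 1(a).

## 4. Interpolation of orbits

We use the following classical facts.

**Lemma 6.** *Let $f$ be a subexponential function on a sector $S$, with values in a Banach space.*

1. *If $f$ is exponentially small on one ray of $S$, it is exponentially small on $S$. If moreover $S$ has opening greater than $\pi$, then $f=0$.*
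2. *If $S\supset\mathbb R_{>0}$ and $f(n)$ is exponentially small, then $f$ is exponentially small on $S$.*

*Proof.* For (1), apply the two-constants theorem to $\log\|f(R\zeta)\|$ on a subsector, truncated to $\frac12<|\zeta|<2$ and cut along the ray. This function is at most $-cR$ on the cut and at most $o(R)$ elsewhere. The vanishing statement is Watson's lemma.

For (2), take $\beta>0$ so that the discs $|z-x|\le\beta x$, $x>0$, lie in a closed subsector. Let $n=\lfloor x\rfloor$ and $M=\lfloor\eta x\rfloor$. Interpolate $f$ at $n,\dots,n+M-1$. By Newton's forward difference formula, the interpolating polynomial at $x$ is $O(2^Me^{-cx})$. By Hermite's formula, the error is at most $(M/(\beta x-M))^Me^{o(x)}$. Both are exponentially small if $\eta$ is small. Now apply (1). ∎

A *cochain* is a family of subexponential functions $a_j$ on $S_j$, $j\in\mathbb Z$, with $a_{j+1}-a_j$ exponentially small on $S_j\cap S_{j+1}$. By Lemma 6:

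> **(U)** A cochain is determined by the values $a_0(n)$ for large $n$.

Call a sequence $y_n\to0$ in $\mathbb C^r$ *basic* if, for large $n$,
$$y_{n+1}=y_n+W(y_n)/n,$$
where $W$ is a holomorphic germ with $W(0)=0$.

**Proposition 7.** *For every basic sequence there is a cochain $(Y_j)$ with $Y_j\to0$, $Y_0(n)=y_n$ for large $n$, and*
$$Y_j(z+1)=Y_j(z)+W(Y_j(z))/z.\tag{9}$$

*Proof.* *Step 1: approximate solutions.* Apply Proposition 5 with $t_n=n$ and $q=0$, so that $\theta(s)=\sum_{n\ge N}e^{-sn}\mathrm{ev}_{y_n}$. Continue $\theta$ around $0$ in $0<|s|<2\pi$. For $\vartheta\in\frac\pi2\mathbb Z$, put
$$H_\vartheta(z)=\frac1{2\pi i}\int_{|s|=1,\ |\arg s+\vartheta|\le\pi}\theta(s)e^{sz}\,ds\in E_\sigma^*,\qquad \Pi_\vartheta=\{|\arg z-\vartheta|<\tfrac\pi2\}.$$
The circle can be replaced by an arbitrarily small circle and two radial segments. On these segments $\operatorname{Re}(sz)\le0$ for $z\in\Pi_\vartheta$. So $H_\vartheta$ is subexponential on $\Pi_\vartheta$.

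Consecutive functions $H_\vartheta$ differ by integrals over two arcs. On these arcs $\operatorname{Re}(sz)\le-c|z|$ when $z$ is in a closed subsector of the overlap. So the differences are exponentially small.

Fourier inversion gives
$$\mathrm{ev}_{y_n}=\frac1{2\pi i}\int_{1-i\pi}^{1+i\pi}\theta(s)e^{sn}ds.$$
Extend this path horizontally at both ends to $\operatorname{Re}s=-1$. By periodicity, the two added integrals cancel. Now join both ends vertically to $-1$. This adds $O(e^{-n})$ and gives a path homotopic to the circle. Thus
$$H_0(n)=\mathrm{ev}_{y_n}+O(e^{-n}).$$

Consider the bounded bilinear forms
$$(g,g')\mapsto H_\vartheta(z)[gg']-H_\vartheta(z)[g]\,H_\vartheta(z)[g'].$$
They are subexponential in $z$ and have exponentially small consecutive differences. For $\vartheta=0$ they are exponentially small at the integers. By Lemma 6, they are exponentially small on every $\Pi_\vartheta$.

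Taking $g=g'$ gives $\|H_\vartheta\|^2\le\|H_\vartheta\|+o(1)$, so $\|H_\vartheta\|\le1+o(1)$. This is the standard bound for almost multiplicative functionals [J].

Let $\tilde Y_\vartheta(z)$ be the vector of values of $H_\vartheta(z)$ on the coordinate functions. It does not depend on $N$ or $\sigma$, because an entire function integrates to zero over the circle. Since $\limsup|\tilde Y_\vartheta|\le e^{-\sigma}$ for every $\sigma$, we get $\tilde Y_\vartheta\to0$. We may therefore define the residuals
$$\rho_\vartheta(z)=\tilde Y_\vartheta(z+1)-\tilde Y_\vartheta(z)-W(\tilde Y_\vartheta(z))/z .$$
By the same application of Lemma 6, they are all exponentially small.

*Step 2: exact solutions.* Take $\vartheta=j\pi$ and omit it from the notation. For $Y_j=\tilde Y+D$, equation (9) reads
$$D(z+1)-D(z)=\mathcal K(D)(z),\qquad \mathcal K(D)=\frac{W(\tilde Y+D)-W(\tilde Y)}z-\rho .$$
On $\{|\arg z-j\pi|<\pi/4,\ |z|>R\}$ we solve
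$$D(z)=-\sum_{l\ge0}\mathcal K(D)(z+l)\quad(j\text{ even}),\qquad D(z)=\sum_{l\ge1}\mathcal K(D)(z-l)\quad(j\text{ odd}).$$
Choose $c>0$ with $\rho=O(e^{-2c|\operatorname{Re}z|})$ there, and use the norm $\sup e^{c|\operatorname{Re}z|}|D(z)|$. For large $R$, the right-hand side preserves the unit ball and has Lipschitz constant $O(1/R)$. So it has a holomorphic fixed point.

Now let $z$ be a large point of a closed subsector of $S_j$. It is joined to the sector just used by $O(|z|)$ horizontal unit steps, all at modulus at least a constant times $|z|$. At each step, (9) or its inverse multiplies $|Y_j|$ by at most $1+O(1/|z|)$. The total factor is bounded. Hence (9) extends $Y_j$ to $S_j$, and $Y_j\to0$ there.

By Lemma 6, $Y_j-\tilde Y_\vartheta$ is exponentially small on $\Pi_\vartheta$, first for $\vartheta=j\pi$ and then for $\vartheta=j\pi\pm\frac\pi2$. Since $S_j\cap S_{j+1}=\Pi_{j\pi+\pi/2}$, the family $(Y_j)$ is a cochain.

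Finally, $d_n=Y_0(n)-y_n$ is exponentially small and satisfies $|d_{n+1}|\ge(1-C/n)|d_n|$. So $d_n=0$ for large $n$. ∎

Let $\mathcal A$ be the set of sequences, considered for large $n$, of the form $n^Mg(y_n)$. Here $M\ge0$ is an integer, $y$ is any basic sequence, and $g$ is a holomorphic germ. A tuple of basic sequences is basic. So is $\iota_n=1/n$, with $W(\iota)=-\iota/(1+\iota)$. Hence $\mathcal A$ is an algebra.

Each $a\in\mathcal A$ is interpolated by the cochain $a_j(z)=z^Mg(Y_j(z))$. By (U), this cochain depends only on $a$, and identities between sequences pass to their cochains. From now on, the indices $j,j'$ refer to cochains and the index $n$ to sequences.

**Proof of Theorem 1(b).** Take $(t_n,y_n)$ from Lemma 4 and put $w_n=t_n/n-1$. Then
$$y_{n+1}=y_n+\frac1n\,\frac{U(y_n)}{1+w_n},\qquad w_{n+1}=w_n+\frac1n\,\frac{b(y_n)-1-w_n}{1+\iota_n}.$$
So $(y_n,w_n,\iota_n)$ is basic. Hence $t_n$, $g(p_n)$ and the coordinates of $p_n$ belong to $\mathcal A$.

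Let $\lambda_j$ and $P_j$ be the cochains of $t_n$ and $p_n$. The cochain of $(y_n,w_n)$ tends to $0$. This gives $\lambda_j/z\to1$, $P_j\to0$ and $[P_j]\to[\xi]$. Property (U) gives uniqueness and the identities
$$F(P_j(z))=P_j(z+1),\qquad -k\gamma\,x(P_j)^k\lambda_j=1.$$
Thus $t\circ P_j=\lambda_j$. ∎

By Rouché's theorem, $\lambda_j$ has an inverse $\psi_j$ on $S_j$, with $\psi_j(\tau)/\tau\to1$ and $\psi_j'\to1$.

## 5. Stokes expansions

We show that the jumps of these cochains can be expanded with coefficients in $\mathcal A$. This replaces Écalle's bridge equation [E], on which it is modelled.

**Lemma 8.** *Let $y$ be basic, let $B$ be a holomorphic matrix germ, and let $f$ have entries in $\mathcal A$. Then every solution of*
$$Q_{n+1}=(1+B(y_n)/n)Q_n+f_n$$
*has entries in $\mathcal A$.*

*Proof.* The sequence $Q_n$ grows at most polynomially. Enlarge $y$ to include $\iota$ and the basic sequences defining $f$. For large $M$, we have $X_n=n^{-M}Q_n\to0$ and $f_n=n^{M-2}\varphi(y_n)$ with $\varphi$ holomorphic. Write $(1+\iota)^{-M}=1+\iota\chi(\iota)$. Then
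$$X_{n+1}=X_n+\frac1n\Big(\chi(\iota_n)X_n+(1+\iota_n)^{-M}\big(B(y_n)X_n+\iota_n\varphi(y_n)\big)\Big).$$
So $(y,X)$ is basic. ∎

Fix $j,j'$ with $|j-j'|=1$. We assume that $S_j\cap S_{j'}$ lies over the upper half-plane, and put $\mathbf e(z)=e^{2\pi iz}$. The lower half-plane is symmetric, with $e^{-2\pi iz}$ in place of $\mathbf e$.

Say that a function has *order $\ge\kappa$* if, for every $\nu<\kappa$, it is $O(e^{-2\pi\nu\operatorname{Im}z})$ as $\operatorname{Im}z\to+\infty$ in every vertical strip. Orders add under multiplication. Subexponential functions have order $\ge0$.

**Lemma 9.** *Suppose that $h$ has order $\ge\kappa$ and that $h(z+1)-h(z)$ has order $\ge\kappa_1>\kappa$. Then there are constants $c_l$, $l\in\mathbb Z$, such that $h-\sum_{\kappa\le l<\kappa_1}c_l\mathbf e^l$ has order $\ge\kappa_1$.*

*Proof.* Put $K_l=\mathbf e^l/(1-\mathbf e)$. At distance at least $\frac14$ from $\mathbb Z$,
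$$|K_l(\zeta)|\le Ce^{-2\pi\nu\operatorname{Im}\zeta}\qquad(l-1\le\nu\le l).$$
Let $m=\lceil\kappa\rceil$ and $m_1=\lceil\kappa_1\rceil$. Take $\frac14\le\operatorname{Re}z\le\frac34$ and $\operatorname{Im}z>R+1$, with $R$ large. The residue theorem in a half-strip gives
$$h(z)=\int_{iR}^{iR+1}h(w)K_m(z-w)\,dw+\int_{iR}^{i\infty}\big(h(w+1)-h(w)\big)K_m(z-w)\,dw.$$
There is no contribution from infinity because $m-1<\kappa$.

Substitute $K_m=\sum_{m\le l<m_1}\mathbf e^l+K_{m_1}$. The finite sum gives the terms $c_l\mathbf e^l$. The rest is $O(e^{-2\pi\nu\operatorname{Im}z})$ for every $\nu\in[m_1-1,\kappa_1)$. The same argument applies in any translate of the strip, and the constants agree on overlaps. ∎

**Proposition 10.** *For $a\in\mathcal A$ there are $a^{(m)}\in\mathcal A$, with $a^{(0)}=a$, such that for every $M$ the function*
$$a_j-\sum_{m<M}\mathbf e^m\,a^{(m)}_{j'}$$
*has order $\ge M$.*

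*Proof.* By Taylor's formula it suffices to treat a basic sequence $y$. Let $\Phi_n$ be an invertible solution of $\Phi_{n+1}=(1+W'(y_n)/n)\Phi_n$, where $W'$ is the Jacobian matrix. Its inverse satisfies a linear recurrence of the same kind, with coefficients holomorphic in $(y,\iota)$. By Lemma 8, both have entries in $\mathcal A$. Put
$$\mathcal LD(z)=D(z+1)-\big(1+W'(Y_{j'}(z))/z\big)D(z).$$
Applying Lemma 9 to $\Phi_{j'}^{-1}D$ gives:

> $(*)$ If $D$ has order $\ge\kappa$ and $\mathcal LD$ has order $\ge\kappa_1>\kappa$, then $D-\Phi_{j'}\sum_{\kappa\le l<\kappa_1}c_l\mathbf e^l$ has order $\ge\kappa_1$ for some constant vectors $c_l$.

The difference $D=Y_j-Y_{j'}$ has order $\ge\kappa$ for some $\kappa>0$, and $\mathcal LD=O(|D|^2)$. While $\kappa<1$, apply $(*)$ with $\kappa_1=\min(2\kappa,1)$. The sum is empty, so after finitely many steps $D$ has order $\ge1$.

We continue by induction on $m\ge1$. Suppose that $Q^{(0)}=y,Q^{(1)},\dots,Q^{(m-1)}$ have entries in $\mathcal A$ and satisfy two conditions:

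- $\sum_{l<m}\epsilon^lQ^{(l)}$ solves the recurrence of $y$ modulo $\epsilon^m$, where $\epsilon$ is a formal parameter;
- $Y_j-\sum_{l<m}\mathbf e^lQ^{(l)}_{j'}$ has order $\ge m$.

To solve the recurrence modulo $\epsilon^{m+1}$, we need
$$Q^{(m)}_{n+1}=(1+W'(y_n)/n)Q^{(m)}_n+f_n .$$
Here $f_n$ is a polynomial in $1/n$, the earlier $Q^{(l)}_n$, and derivatives of $W$ at $y_n$. Choose any solution. By Lemma 8 it has entries in $\mathcal A$.

Since $\mathbf e$ is $1$-periodic, $Y^{[m]}=\sum_{l\le m}\mathbf e^lQ^{(l)}_{j'}$ satisfies (9) up to an error of order $\ge m+1$. The difference $D=Y_j-Y^{[m]}$ has order $\ge m$. Both $Y_j$ and $Y^{[m]}$ differ from $Y_{j'}$ by terms of order $\ge1$. Hence $\mathcal LD$ has order $\ge m+1$.

By $(*)$, $D-\mathbf e^m\Phi_{j'}c_m$ has order $\ge m+1$. Replacing $Q^{(m)}$ by $Q^{(m)}+\Phi c_m$ completes the induction. ∎

## 6. Growth and inversion

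Recall that $\lambda_j$ is the cochain of $t_n$. For $a\in\mathcal A$ and $\omega\in2\pi i\mathbb Z$, put
$$I_{j,\omega,a}(s)=\int_{z_0}^{\infty}a_j(z)\,e^{\omega z-s\lambda_j(z)}\,dz,$$
along a path ending in a ray of $S_j$. Changing $z_0$ adds an entire function of exponential type. We extend the notation linearly to $a\in\mathcal A[s]$.

The exponent equals $-(s-\omega)\lambda_j+\omega(z-\lambda_j)$, and $\lambda_j/z\to1$. Rotating the ray therefore continues $I_{j,\omega,a}$ to
$$|\arg(s-\omega)+j\pi|<3\pi/2 .$$
On closed subsectors, away from $\omega$, it is $O(e^{C|s|})$. Indeed, a compact initial part of the path contributes $O(e^{C|s|})$. On the rest of a suitable ray, the exponent has real part at most $-c|s-\omega||z|+o(|z|)$.

The *central branch* of $I_{j,\omega,a}$ is its restriction to $|\arg(s-\omega)+j\pi|<\pi/2$. It is a tame function on the half-plane $(-1)^j\operatorname{Re}s>0$. Let $\mathcal N_M$ be the space of tame holomorphic functions on
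$$\mathbb C\setminus\{s\in i\mathbb R:|s|\ge2\pi M\}.$$

**The first sheet.** This step is the residue computation of [KMRR]. Let $a=(g(p_n))$, let $z_0=N-\frac12$ with $N$ large, and let $f(z)=g(P_0(z))e^{-s\lambda_0(z)}$. For $s>0$, the Abel–Plana formula gives
$$\sum_{n\ge N}f(n)=\int_{z_0}^{\infty}f\,dz+\sum_\pm\int_{z_0}^{z_0\pm i\infty}\frac{e^{\pm2\pi iz}}{1-e^{\pm2\pi iz}}\,f\,dz.\tag{10}$$
Expand the first $M-1$ terms of each geometric series. In the two remainders, rotate the rays within the upper and lower half-planes, with the same estimates as above. We obtain
$$\Theta_g-\sum_{|m|<M}I_{0,2\pi im,a}\in\mathcal N_M .\tag{11}$$

**Crossing the imaginary axis.** Let $j,j'$ be as in Section 5, and let $a\in\mathcal A$ be arbitrary. Apply Proposition 10 to $a$ and to $(t_n)$. This gives $a^{[m]}\in\mathcal A[s]$, with $a^{[0]}=a$, such that
$$a_je^{-s\lambda_j}=e^{-s\lambda_{j'}}\Big(\sum_{m<M}\mathbf e^ma_{j'}^{[m]}+r_M(s,z)\Big).$$
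The remainder $r_M$ has order $\ge M$, locally uniformly in $s$.

Multiply by $e^{\omega z}$ and integrate along the upward ray of $S_j\cap S_{j'}$. For $\operatorname{Im}s<\operatorname{Im}\omega$ we get
$$I_{j,\omega,a}=\sum_{m<M}I_{j',\,\omega+2\pi im,\,a^{[m]}}+R.\tag{12}$$
All the functions $I$ in (12) extend to tame functions on $\mathbb C\setminus(\omega+i\mathbb R_{\ge0})$, so $R$ does too. The integral defining $R$ converges for $\operatorname{Im}s<\operatorname{Im}\omega+2\pi M$. Thus $R$ is tame and holomorphic outside $\omega+2\pi iM+i\mathbb R_{\ge0}$.

Formula (12) describes the continuation of a central branch with index $j$ across the imaginary axis below $\omega$. The result is a sum of central branches with index $j'$, plus $R$. Crossing above $\omega$ is symmetric and uses the other neighbour of $j$.

**Proof of Theorem 1(a).** Only tameness remains. Any branch is reached by a path that crosses the imaginary axis finitely many times. Choose $M_0$ so that all crossing points have modulus less than $2\pi M_0$.

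By (11), $\Theta_g$ is initially an element of $\mathcal N_{M_0}$ plus a finite sum of central branches with polynomial coefficients. By (12), with $M$ large, this form persists after each crossing. Every function of this form is tame. ∎

**Proof of Theorem 1(c).** Follow the unit circle, using (11) and (12) with $M=1$ and $\omega=0$. On $\Gamma_j$ this gives
$$\Theta_g=I_{j,0,a}+R_j,\qquad R_j\in\mathcal N_1,\qquad a=(g(p_n)).$$

For $g=1$ we claim that
$$R_j(0)=z_0+\tfrac12,\tag{13}$$
where $z_0$ is the base point of $I_{j,0,1}$. For $j=0$ and $z_0=N-\frac12$, the two vertical integrals in (10) cancel at $s=0$, and the terms $n<N$ contribute $N$. Moving the base point from $z_0$ to $z_1$ adds $z_1-z_0$ to $R_j(0)$. Passing from $j$ to $j'$ adds $\int(e^{-s\lambda_j}-e^{-s\lambda_{j'}})dz$, which vanishes at $s=0$. This proves (13).

Now choose $z_0=\psi_j(\tau_0)$, with $\arg\tau_0=j\pi$ and $|\tau_0|$ large. Substituting $z=\psi_j(\tau)$ gives
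$$I_{j,0,a}(s)=\int_{\tau_0}^{\infty}h(\tau)e^{-s\tau}d\tau,\qquad h=(g\circ P_j\circ\psi_j)\,\psi_j'.$$
The function $h$ is bounded on closed subsectors. Rotating the ray from $\tau_0$ by at most $3\pi/4$ shows that
$$|I_{j,0,a}(s)|\le C|e^{-s\tau_0}|/|s|\qquad(|s|\ge1,\ |\arg s+j\pi|\le\pi).$$
By Jordan's lemma, the line in the Laplace inversion formula can be folded onto $\Gamma_j$. So for $\tau$ beyond $\tau_0$,
$$\frac1{2\pi i}\int_{\Gamma_j}I_{j,0,a}\,e^{s\tau}ds=h(\tau),\qquad \frac1{2\pi i}\int_{\Gamma_j}I_{j,0,1}\,e^{s\tau}\frac{ds}s=\psi_j(\tau)-z_0 .$$
The function $R_j$ is tame and single-valued along $\Gamma_j$, and holomorphic in the closed unit disc. For large $|\tau|$, its contributions to these two integrals are therefore $0$ and $R_j(0)$. With (13), this proves (3) and (2). ∎

**Proof of Corollary 2.** A difference $\Theta_g-\tilde\Theta_g$ that is holomorphic at $0$ contributes nothing to the integral over $\Gamma_0$. By (3), $\psi_0'=\tilde\psi_0'$ and $P_0\circ\psi_0=\tilde P_0\circ\tilde\psi_0$. Hence $P_0(z)=\tilde P_0(z+c)$ for a constant $c$. For large $n$,
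$$\tilde F(p_n)=\tilde P_0(n+1+c)=p_{n+1}=F(p_n).$$
So $F-\tilde F$ vanishes on a tail of the orbit, and is zero. ∎

## 7. Sharpness

**The singular set, and indifferent eigenvalues.** For $0<|\mu|\le1$, with $\mu$ not a root of unity, take
$$F(x,y)=\Big(\frac x{1+x},\frac{\mu y}{(1+x)^2}\Big),\qquad p_n=\Big(\frac1n,\frac{\mu^n}{n^2}\Big)\quad(n\ge1),\qquad g=e^y .$$
Then $t_n=n$ and
$$\Theta_g(s)=\sum_{m\ge0}\frac1{m!}\operatorname{Li}_{2m}(\mu^me^{-s}).$$
Let $e^\omega=\mu^m$ with $m\ge1$. Let $s\to\omega$ within $\operatorname{Re}s>\operatorname{Re}\omega$, and differentiate $2m-1$ times. The terms before the $m$-th are holomorphic at $\omega$. The terms after it have bounded sum. The $m$-th term diverges logarithmically. So $\omega$ is singular. The points of $2\pi i\mathbb Z$ are singular because of the term $m=0$.

If $|\mu|<1$, every point of $\Omega$ is therefore singular. If $|\mu|=1$, the singular points are dense in the imaginary axis, which is a natural boundary.

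**Degenerate directions.** The germ
$$F(x,y)=\Big(\frac x{\sqrt{1+x^2}},\ y\exp\frac{1-\sqrt{1+x^2}}x\Big)$$
is tangent to the identity, with $F_2=(0,-xy/2)$. The orbit $p_n=(n^{-1/2},e^{-\sqrt n})$, $n\ge1$, converges along the degenerate direction $[1:0]$. The function $t=x^{-2}$ satisfies $t\circ F=t+1$. With this $t$ and $g=y/(1+y)$,
$$\Theta_g(s)=\sum_{n\ge1}\frac{e^{-sn}}{e^{\sqrt n}+1}.$$
By the Abel–Plana formula, $\Theta_g$ differs by a function holomorphic in $|s|<2\pi$ from
$$I(s)=\int_0^\infty\frac{2w\,e^{-sw^2}}{e^w+1}\,dw .$$
Rays with $|\arg w|<\pi/2$ continue $I$ to $|\arg s|<3\pi/2$. Rays with $\pi/2<\arg w<3\pi/2$ define a second function $I_1$, holomorphic for $-7\pi/2<\arg s<-\pi/2$. On the common sector, the residue theorem gives
$$I(s)-I_1(s)=4\pi^2\sum_{m\ge1\text{ odd}}m\,e^{\pi^2m^2s}.$$
By Fabry's gap theorem, this series has the imaginary axis as a natural boundary. But $I_1$ is holomorphic across $\arg s=-3\pi/2$. Hence $\Theta_g$ cannot be continued clockwise along the unit circle past $\arg s=-3\pi/2$. So Theorem 1(a) fails without non-degeneracy.
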